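# Exact Subsampling for Bayesian Moment-condition Inference at Constant Cost per Draw

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian empirical likelihood (EL) and exponentially tilted empirical likelihood (ETEL) couple all $n$ observations through a constrained optimization problem. The existing subsampling method changes the target, and for indicator moments its guarantee requires batches larger than $\sqrt n$. We remove both limitations. We construct a positive, exactly unbiased estimator of the EL and ETEL likelihoods that has bounded relative variance and, in the bulk of the posterior, an expected batch size that does not grow with $n$. It yields Markov chains that preserve the full-data posterior for every data set. Under regularity conditions that allow discontinuous moments, and given a pilot estimate of constant accuracy, we obtain independent draws from exactly the full-data posterior at $O(1)$ expected cost each, after $O(n\log n)$ preprocessing. The constants are polynomial in the numbers of parameters and moments. For simulated moments, the same cost per draw is attained up to an exponentially small truncation, provided exact moments are known at one reference point. Without such values, order $n$ simulations per draw are necessary and, up to logarithms, sufficient.

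## 1 Introduction

A moment-condition model asserts only that $\mathbb E[g(X,\theta)]=0$ at the true parameter. Bayesian inference for such a model replaces the likelihood by a criterion built from the sample moments (Chernozhukov and Hong, 2003). EL and ETEL are the standard choices, since they give calibrated credible sets without a weighting matrix (Lazar, 2003; Schennach, 2005; Chib et al., 2018).

These posteriors are expensive for two reasons. Each evaluation solves an optimization problem over the whole sample, and in simulation-based models $g$ is itself an intractable expectation. Zhao and Tang (2026a) address both problems by averaging mini-batch posteriors that are aligned by a control variate. For indicator moments, batch size $m$ and a root-$n$ reference point, their total variation bound is
$$\tilde O\big(n^{-1/2}+\sqrt n/m+n/m^2\big).$$
This bound is informative only for $m\gg\sqrt n$. It concerns the stationary law rather than the cost of reaching it, and growing dimension is left open.

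This paper asks whether the full-data posterior itself can be sampled at a cost per draw that does not depend on $n$.

### 1.1 Our Approach and Contributions

We show that it can. Near the center of the posterior, the log-likelihood equals a cubic polynomial in a few sample averages, up to an error of order $1/n$. The polynomial can be estimated without bias from five queries, drawn in proportion to how much each observation's moment can change. The remainder is so small that it needs attention only with probability of order $1/n$, so a full pass on that event costs $O(1)$ on average. The result is a *bounded* unbiased estimator of the log-likelihood, from which exact algorithms follow.

1. **No subsampling bias.** Theorem 1 gives a positive unbiased likelihood estimator, with explicit cost, for arbitrary data and dimension. Corollary 1 simulates any full-data Barker chain exactly.
2. **Constant cost per independent draw.** Theorem 2 produces $T$ exact independent draws at total cost $O(n\log n+T)$. It covers instrumental variable quantile regression and growing dimension.
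3. **The price of intractable moments.** The cost per draw stays constant when exact reference values are supplied (Theorem 3). Without them, $T$ draws take $\tilde\Theta(nT)$ simulations (Theorem 4).

### 1.2 Related Work

The closest work is Zhao and Tang (2026a). Their companion paper (2026b) treats additive non-smooth losses, again with an approximate target and a $\sqrt n$ threshold in the discontinuous case.

Exact subsampling is available for likelihoods that factor over observations (Maclaurin and Adams, 2014; Cornish et al., 2019; Zhang et al., 2020; Prado et al., 2024). From the last three we take the idea of sampling indices in proportion to known bounds. Frazier et al. (2024) sample Gibbs measures exactly from unbiased gradient estimates. These methods need additivity or gradients, and EL with indicator moments has neither. Johndrow et al. (2020) establish limits on subsampling without nearly sufficient control variates. Belloni and Chernozhukov (2009) prove polynomial mixing for quasi-posteriors in growing dimension, with a full pass at each step.

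Several ingredients are classical:

- the cubic expansions of EL and ETEL (DiCiccio et al., 1991; Schennach, 2007);
- the squeeze principle of evaluating a costly function only rarely (Devroye, 1986);
- randomly truncated Taylor series (see Chopin et al., 2024);
- the Poisson estimator (Beskos et al., 2006; Jacob and Thiery, 2015);
- the observation that only near-zero residuals matter locally in quantile regression (Portnoy and Koenker, 1997).

Our reference point comes from a multi-step correction like that of Zhu (2018). Lemma 1 combines the two-coin algorithm of Gonçalves et al. (2017) with a gambler's ruin, a device also used by Huber (2017). Related constructions appear in Stumpf-Fétizon and Gonçalves (2025) and Chen et al. (2026). What is new here is the bounded unbiased estimator for these non-additive criteria and the complexity results that follow from it.

### 1.3 Notation

We write $\|\cdot\|$ for Euclidean and operator norms, and $B(\theta,r)$ for a closed ball. The product $x^\top y$ is bilinear also for complex vectors, and $x^*$ is the conjugate transpose. The letters $c,C$ denote absolute positive constants that may change between lines. Given the parameter $\kappa\ge2$ of Section 5, $x\lesssim y$ means $x\le\kappa^Cy$.

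### 1.4 Organization

Section 2 defines the target and the cost model. Section 3 constructs the estimator, and Section 4 the samplers. Section 5 states the results and Section 6 discusses their limits. Proofs are in the Appendix.

## 2 Full-data Pseudo-posteriors and Cost Model

For an array $b=(b_1,\dots,b_n)\in(\mathbb R^p)^n$, consider probability vectors $w$ with $\sum_iw_ib_i=0$. Among these, EL maximizes $\sum_i\log w_i$ and ETEL minimizes $\sum_iw_i\log w_i$. In either case set
$$\ell(b)=-\sum_{i=1}^n\log(nw_i),$$
with $\ell=\infty$ if the problem is infeasible or a weight vanishes. Applying one invertible matrix to every $b_i$ does not change $\ell$. Write
$$m(b)=\frac1n\sum_ib_i,\qquad V(b)=\frac1n\sum_ib_ib_i^\top,\qquad \Gamma(b)=\frac1n\sum_ib_i^{\otimes3}.$$
If $\max_i\|b_i\|\le M$, Pinsker's inequality gives
$$\ell(b)\ge\frac n2\Big(\sum_i|w_i-1/n|\Big)^2\ge\frac{n\|m(b)\|^2}{2M^2}.\tag{1}$$

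Let $X_1,\dots,X_n$ be the data, let $\Theta\subset\mathbb R^d$, and let $\pi$ be a prior density on $\Theta$. Put $\ell(\theta)=\ell\big((g(X_i,\theta))_i\big)$ and $\bar g(\theta)=n^{-1}\sum_ig(X_i,\theta)$. The target is
$$\pi_n(\theta)\propto\pi(\theta)e^{-\ell(\theta)}.$$

For a tractable moment, a *query* returns one value $g(X_i,\theta)$. For an intractable moment $g(x,\theta)=\mathbb E[h(x,Z,\theta)]$, a query draws a fresh $Z$ and returns $h(X_i,Z,\cdot)$ at one or two parameter values.

*Cost* counts queries, evaluations of the envelope defined below, standard random variates and real arithmetic operations. Evaluating $\ell$ on a given array means solving one $p$-dimensional equation. We charge this $np^2$ operations, the nominal price of one full-data iteration. The query counts do not depend on this convention.

## 3 Mini-batch Surrogate Construction

### 3.1 Reference Array and Envelopes

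An *envelope* is a computable function $\omega(x,\theta,r)$, nondecreasing in $r$, such that
$$\|g(x,\theta')-g(x,\theta)\|\le\omega(x,\theta,r)\quad\text{whenever }\|\theta'-\theta\|\le r.$$
For an $L$-Lipschitz moment, $Lr$ is an envelope. For the instrumental variable quantile moment $z(\mathbf 1\{y\le x^\top\theta\}-q)$, one can take
$$\omega=\|z\|\,\mathbf 1\{|y-x^\top\theta|\le r\|x\|\}.\tag{2}$$

Fix a reference point $\theta^\dagger$ at which the sample second-moment matrix is invertible, and let $S$ be the inverse square root of that matrix. Given $\theta$, let $r$ be the smallest radius $2^j/\sqrt n$, $j\ge0$, that is at least $\|\theta-\theta^\dagger\|$. Set
$$a_i=Sg(X_i,\theta^\dagger),\qquad b_i=Sg(X_i,\theta),\qquad \sigma_i=\|S\|\,\omega(X_i,\theta^\dagger,r).$$

The construction uses only the following properties.

> **(O)** The array $a$ is known and $V(a)=I$. A query at index $i$ returns an independent real vector $U_i$ with $\mathbb EU_i=u_i:=b_i-a_i$ and $\|U_i\|\le\sigma_i$.

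For tractable moments, $U_i=u_i$. For intractable moments, $U_i=S\{h(X_i,Z,\theta)-h(X_i,Z,\theta^\dagger)\}$, provided $\omega$ also bounds the increments of $h$.

We precompute $G_0=\sqrt n\,m(a)$, $\Gamma_0=\Gamma(a)$, $\sigma_+=\sum_i\sigma_i$ and an alias table for the probabilities $\sigma_i/\sigma_+$. Two numbers govern the cost:
$$M\ge\max_i(\|a_i\|+\sigma_i),\qquad A=1+\|G_0\|+\sigma_+/\sqrt n.$$
Here $M\ge1$, because $V(a)=I$. For (2) at $r\asymp n^{-1/2}$, only about $\sqrt n$ of the $\sigma_i$ are nonzero. Thus $A$ stays bounded although the moment is discontinuous.

### 3.2 A Cubic Surrogate from Five Queries

For a perturbation $v$ of the array $a$, let $G=\sqrt n\,m(a+v)$ and $D=V(a+v)-I$. Define
$$P(v)=\tfrac12G^\top(I-D)G+\frac{\Gamma_0[G,G,G]}{3\sqrt n},\qquad \rho(v)=\ell(a+v)-P(v).$$

Draw four independent indices $I_1,I_2,I_3,I$ from the alias table. Query each of the first three once. Query $I$ twice, obtaining $U$ and $U'$. Put
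$$\hat G_j=G_0+\frac{\sigma_+}{\sqrt n\,\sigma_{I_j}}U_{I_j},\qquad
\hat D=\frac{\sigma_+}{n\sigma_I}\big(a_IU^\top+Ua_I^\top+UU'^\top\big),$$
$$\hat P=\tfrac12\hat G_1^\top(I_p-\hat D)\hat G_2+\frac{\Gamma_0[\hat G_1,\hat G_2,\hat G_3]}{3\sqrt n}.$$
If $\sigma_+=0$, take $\hat P=P(0)$.

### 3.3 Removing the Remaining Bias

For tractable moments, one full pass gives $\hat\rho=\rho(u)$ exactly. For intractable moments we use the fact that $\rho$ extends holomorphically to complex arrays (Lemma 2).

Draw $K$ with $\mathbb P(K=k)=2^{-k-1}$, $k\ge0$. Draw independent sweeps $U^1,\dots,U^K$, each querying all $n$ indices, and independent uniform points $\zeta_1,\dots,\zeta_K$ on the unit circle. For a holomorphic function $f$ define
$$\hat f=2^{K+1}\frac{(K/6)^K}{K!}\,\operatorname{Re}\Big[f\Big(\frac6K\sum_{j=1}^K\zeta_jU^j\Big)\prod_{j=1}^K\bar\zeta_j\Big],\tag{3}$$
with $\hat f=2f(0)$ when $K=0$. Taking $f=\rho$ gives $\hat\rho$.

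Finally, let $\eta=M^2A^2/n$, draw $\chi\sim\mathrm{Bernoulli}(\eta)$, and set
$$Y=\hat P+\chi\,\hat\rho/\eta.\tag{4}$$
The term $\hat\rho$ is computed only when $\chi=1$.

## 4 Computations

A bounded unbiased estimator of the log-likelihood is enough to make acceptance decisions exactly.

**Lemma 1.** *Let $R\ge1$ and $x\in\mathbb R$ be known. Suppose independent copies of a variable $Y$ are available, with $|Y|\le R$ and unknown mean $\mu$. Put $\alpha=e^{x-\mu}$. Using at most $CR^2$ copies in expectation, one can generate*

1. *a coin with success probability $\alpha/(1+\alpha)$;*
2. *a coin with success probability $\alpha$, provided $\alpha\le2/3$.*

We use this in a rejection sampler. Let $\hat H(\theta,\delta)$ be the forward-difference Jacobian of $\bar g$ at $\theta$ with step $\delta$, and let a superscript $+$ denote the pseudoinverse.

**Algorithm 1.** The inputs are a pilot value $\theta^0$, the parameter $\kappa$ and a radius $\tau$.

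1. Put $\hat H_0=\hat H(\theta^0,\kappa^{-C_1})$. Iterate $\theta^{j+1}=\theta^j-\hat H_0^+\bar g(\theta^j)$ for $\lceil\log_2n\rceil$ steps, and call the result $\theta^\dagger$.
2. Build the tables of Section 3.1 for all radii $2^j/\sqrt n\le2\tau/\sqrt n$. With $J=S\hat H(\theta^\dagger,n^{-1/3})$, define
$$t(\theta)=1+\sqrt n\|\theta-\theta^\dagger\|,\qquad\Theta_\tau=\{t\le\tau\},$$
$$Q(\theta)=\tfrac12\|G_0+\sqrt nJ(\theta-\theta^\dagger)\|^2,\qquad F(\theta)=4\pi(\theta^\dagger)e^{-Q(\theta)}+2e^{-4\tau}\pi(\theta).$$
3. To produce a draw, propose $\theta$ from the density proportional to $F$. This is an explicit mixture of a Gaussian and the prior. Accept with probability $\alpha(\theta)=\pi(\theta)e^{-\ell(\theta)}/F(\theta)$, and repeat until acceptance. On $\Theta_\tau$, make the decision by Lemma 1(2) with the estimator (4). On $\Theta\setminus\Theta_\tau$, use a full pass. Outside $\Theta$, reject.

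Steps 1 and 2 are the preprocessing and are run once.

## 5 Theoretical Results and Their Consequences

All results hold for both EL and ETEL. The first makes no assumption on how the data were generated.

**Theorem 1 (Exact surrogate).** *There are absolute constants $c,C$ such that the following hold for all $n$ and $p$, under (O) and $MA\le c\sqrt n$.*

1. *The estimator (4) satisfies $\mathbb EY=\ell(b)$ and $|Y|\le R:=CA^2$. In expectation it uses at most $5+M^2A^2$ queries and $Cp^3M^2A^2$ operations.*
2. *Let $N\sim\mathrm{Poisson}(R^2)$ and $\hat L=\prod_{j=1}^N(1-Y_j/R^2)$, where the $Y_j$ are independent copies of $Y$. Then*
$$\hat L>0,\qquad\mathbb E\hat L=e^{-\ell(b)},\qquad\mathbb E\hat L^2\le e\,(\mathbb E\hat L)^2,$$
*and $\hat L$ uses at most $CM^2A^6$ queries in expectation.*

For tractable moments we use a full pass when $MA>c\sqrt n$. It takes $n<M^2A^2/c^2$ queries, so the same query bounds apply.

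**Corollary 1.** *Let $g$ be tractable. Fix any data set, any reference point as in Section 3.1, and any proposal kernel.*

1. *The pseudo-marginal chain based on $\hat L$ has an invariant law whose $\theta$-marginal is $\pi_n$.*
2. *A transition of the full-data Barker chain can be simulated exactly with $CM^2A^6$ expected queries. Here $M$ and $A$ are the larger of their values at the current and proposed points.*

**Remark 1.** In part 2 the transition kernel is unchanged, so subsampling costs nothing in mixing. Identification plays no role. If $g$ is affine in $\theta$, the first three sample moments are polynomials in $\theta$ with precomputable coefficients. One may then take $a=b$ and $\sigma_i=0$, so that $A=1+\|G_0\|$. Theorem 1 then applies with weak instruments, where the posterior need not be close to Gaussian.

The envelope is essential. With the reference values alone, a $\sqrt n$ batch cannot be avoided.

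**Proposition 1.** *Let $g(x,\theta)=2\cdot\mathbf 1\{x\le\theta\}-1$, $\theta^\dagger=0$ and $\theta=n^{-1/2}$, with $n>36$ even. Suppose a nonnegative estimator knows $(g(X_i,0))_i$ and reads observations adaptively. If it has the two moment properties of Theorem 1(2) for every data set, then on some data set it reads at least $\sqrt n/70$ observations in expectation.*

### 5.1 Analysis of Tractable Moment Functions

Now let the observations be i.i.d., and put $\mathcal G(\theta)=\mathbb E[g(X,\theta)]$. One known number $\kappa\ge2$ bounds the dimensions and all regularity constants. It may grow with $n$.

**Assumption 1 (Population moments and prior).**

1. $d,p\le\kappa$, $\|g\|\le\kappa$, and $B(\theta^*,1/\kappa)\subset\Theta\subset B(\theta^*,\kappa)$.
2. There is a matrix $H$ such that, on $\Theta$,
$$\|\mathcal G(\theta)-H(\theta-\theta^*)\|\le\kappa\|\theta-\theta^*\|^2,\qquad\|\mathcal G(\theta)\|\ge\|\theta-\theta^*\|/\kappa.$$
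Also $\Delta:=\mathbb E[g(X,\theta^*)g(X,\theta^*)^\top]\succeq I/\kappa$.
3. The prior can be evaluated and sampled at cost $\kappa$. It satisfies $\pi(\theta^*)\ge e^{-\kappa}$, and $|\log\pi(\theta)-\log\pi(\theta^*)|\le\kappa\|\theta-\theta^*\|$ on $B(\theta^*,1/\kappa)$.

**Assumption 2 (Envelope).** We have $\omega\le2\kappa$. The function $\Omega(x,\theta,r)=\sup_{\theta'\in\Theta\cap B(\theta,r)}\omega(x,\theta',r)$ is measurable in $x$, and $\mathbb E\,\Omega(X,\theta,r)\le\kappa r$ for all $\theta\in\Theta$ and $r>0$.

**Remark 2.** Assumption 2 is stronger than the mean-square continuity assumed by Zhao and Tang (2026a), but it covers the usual moments. Bounded Lipschitz moments satisfy it with a truncated envelope. For (2), suppose $x$ and $z$ are bounded and the conditional density of $y$ given $(x,z)$ is at most $f_{\max}$. Then $\mathbb E\,\Omega\le4f_{\max}\,\mathbb E[\|x\|\|z\|]\,r$.

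**Theorem 2 (Exact independent draws).** *There are absolute constants $C_0,C_1,C$ with the following property. Suppose Assumptions 1 and 2 hold and $n\ge\kappa^{C_0}$. Then there is a set $\mathcal B$ of data sets, of probability at least $1-e^{-\kappa}$, such that for data in $\mathcal B$ and any pilot with $\|\theta^0-\theta^*\|\le\kappa^{-C_1}$, Algorithm 1 with $\tau=n^{1/20}$ behaves as follows.*

1. *Preprocessing costs at most $\kappa^Cn\log n$.*
2. *The draws are independent, and each has law exactly $\pi_n$.*
3. *Each draw has expected cost at most $\kappa^C$.*

**Remark 3.** For a fixed model, $T$ draws cost $O(n\log n+T)$, with no logarithm on $T$. The pilot accuracy does not depend on $n$, and minimizing $\|\bar g\|$ over a fixed grid supplies it. In growing dimension, all costs remain polynomial in $d$ and $p$ when the regularity constants are. The pilot is then a real assumption, since global optimization of such criteria is NP-hard in general (Zhu, 2018).

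**Remark 4.** One can also use $F$ as an independence proposal in Corollary 1(2). That chain preserves $\pi_n$ even outside $\mathcal B$. On $\mathcal B$, it is within $(11/12)^j$ of $\pi_n$ in total variation after $j$ steps from any starting point.

### 5.2 Analysis of Intractable Moment Functions

Suppose that $g(x,\theta)=\mathbb E[h(x,Z,\theta)]$ with $\|h\|\le\kappa$, and that $g$ satisfies the hypotheses of Theorem 2. Fix data in $\mathcal B$ and a pilot as in that theorem.

Zhao and Tang (2026a) analyze smooth $h$ and treat the reference values $g(X_i,\theta^\dagger)$ as known. The next result covers that setting.

**Theorem 3 (Known reference values).** *Suppose $\omega$ also bounds the increments of $h(x,z,\cdot)$ for every $z$. Suppose the exact values $g(X_i,\theta^\dagger)$ are supplied at one point chosen by the algorithm. There is a preprocessing step of cost $\kappa^Cn\log^2n$ after which, with probability at least $1-e^{-\kappa}$, each draw has expected cost at most $\kappa^C$. The draws are then independent with law $\pi_n(\cdot\mid\Theta_\tau)$, where $\tau=n^{1/20}$ and $\pi_n(\Theta_\tau^c)\le e^{-\tau}$.*

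Exact reference values are a substantial resource. The next theorem gives the cost without them. It allows discontinuous $h$ and never evaluates $\omega$.

**Theorem 4 (Simulation access only).**

1. *Suppose also that $\kappa\ge\log n$. There is a preprocessing step of cost $\kappa^Cn$ after which, with probability at least $1-e^{-\kappa}$, each draw has expected cost at most $\kappa^Cn$. The draws are then independent, and each is within $e^{-\kappa}$ of $\pi_n$ in total variation.*
2. *Consider $h(x,z,\theta)=\theta-x-z$, a uniform prior on $[-2,2]$, and a black-box simulator with $Z\in\{-1,1\}$ of unknown mean $\nu\in[0,1/2]$. Fix data in $[-1,1]$ with sample variance at least $1/4$, and let $n\ge C$. Suppose an algorithm's output is within $1/10$ of $\pi_n^{\otimes T}$ in total variation for every $\nu$. Then for $\nu=0$ it makes at least $cnT$ queries in expectation, preprocessing included.*

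**Remark 5.** For a fixed model and $T\le\exp(n^c)$, take $\kappa\asymp\log(nT)$. Part 1 then gives joint error at most $1/10$ at cost $\tilde O(nT)$, which matches part 2. So the cost of a large sample can be paid once, while the cost of simulation noise recurs with every draw.

## 6 Discussion

Non-additivity and discontinuity force neither a bias nor a growing batch size. Several limits remain.

Our cost bounds are in expectation, and full passes do occur with probability of order $1/n$. The exponents of $\kappa$ are large and have not been optimized, and we report no numerical experiments. Theorems 2–4 assume correct specification and strong identification. In that regime a Gaussian approximation is already consistent, and the gain is the removal of its error. Corollary 1 remains exact under misspecification, but then $A$ is of order $\sqrt n$ and there is no saving. Constant-cost sampling in that case is open.

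# Appendix

The absolute constants $C_1,C_2,C_3,C_4$ are chosen sufficiently large in that order, and $C_0$ is chosen last. Expected costs of randomly stopped procedures are computed by Wald's identity.

## A Proof of the Main Results

### A.1 Auxiliary Lemmas

The following lemmas are proved in Appendix B.

**Lemma 2 (Holomorphic expansion).** *There is an absolute $c_1>0$ with the following property. For $M\ge1$, let $\mathcal D_M$ be the open set of $b\in(\mathbb C^p)^n$ satisfying*
$$\max_i\|b_i\|<M,\quad\|V(b)-I\|<\tfrac14,\quad\Big\|\frac1n\sum_ib_ib_i^*\Big\|<2,\quad\|m(b)\|<\frac{c_1}M.$$
*Then $\ell$ extends holomorphically to $\mathcal D_M$. On this set, with $y=V^{-1}m$,*
$$\Big|\frac\ell n-\tfrac12m^\top y-\tfrac13\Gamma[y,y,y]\Big|\le CM^2\|m\|^4,\qquad\|\Gamma\|\le2M.$$

**Lemma 3 (Random Cauchy formula).** *Let $\mathcal V$ be a compact convex set of complex arrays that is invariant under multiplication by unit complex numbers. Let $f$ be holomorphic near $6\mathcal V$, real on real arrays, and bounded by $B$ on $6\mathcal V$. If the $U^j$ are i.i.d. real arrays in $\mathcal V$ with mean $u$, then (3) satisfies $|\hat f|\le2B$ and $\mathbb E\hat f=f(u)$. Moreover $\mathbb EK=1$.*

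**Lemma 4 (Uniform concentration).** *Under Assumptions 1 and 2 with $n\ge\kappa$, the following hold on a set $\mathcal B$ of probability at least $1-e^{-\kappa}$.*

1. *$\|\bar g(\theta^*)\|+\|n^{-1}\sum_ig(X_i,\theta^*)g(X_i,\theta^*)^\top-\Delta\|\lesssim n^{-1/2}$.*
2. *For all $\theta\in\Theta$, with $s=\|\theta-\theta^*\|$,*
$$\|\bar g(\theta)-\bar g(\theta^*)-\mathcal G(\theta)\|\lesssim\sqrt{s\log n/n}+\log n/n.$$
3. *For all $r\ge n^{-1/2}$, $n^{-1}\sum_i\Omega(X_i,\theta^*,r)\lesssim r$.*

**Lemma 5 (Preprocessing).** *Assume the hypotheses of Theorem 2 and fix data in $\mathcal B$. Let $\kappa^{C_2}\log n\le\tau\le n^{1/20}$ and $0\le\gamma\le\kappa^{-C_2}\tau^{-2}$. Run Steps 1 and 2 of Algorithm 1, allowing*

- *an error of at most $n^{-1/2}$ in each value of $\bar g$ used in the iteration or in a Jacobian;*
- *errors $\epsilon_i$ in the values $g(X_i,\theta^\dagger)$, with $\max_i\|\epsilon_i\|\le\gamma$ and $\|\sum_i\epsilon_i\|\le\gamma\sqrt n$.*

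*Then the following hold.*

1. *$\|S\|+\|G_0\|\lesssim1$, and $n^{-1}\sum_i\omega(X_i,\theta^\dagger,r)\lesssim r$ for all $r\ge n^{-1/2}$.*
2. *On $\Theta_\tau\subset\Theta$, the ratio $\pi(\theta)e^{-\ell(\theta)}/\{\pi(\theta^\dagger)e^{-Q(\theta)}\}$ lies in $[1/2,2]$. On $\Theta\setminus\Theta_\tau$, $\ell\ge4\tau$.*
3. *$Z_0:=\pi(\theta^\dagger)\int_{\mathbb R^d}e^{-Q}\ge e^{-\tau}$. The Gaussian law $\varphi\propto e^{-Q}$ satisfies $\mathbb E_\varphi t^6\lesssim1$ and $\varphi(\Theta_\tau^c)\le e^{-\tau}$.*

### A.2 Proof of Theorem 1 and Corollary 1

**Step 1. The remainder is of order $1/n$.** Let $\mathcal V=\{v:\|v_i\|\le\sigma_i\text{ for all }i\}$. Take $v\in6\mathcal V$ and put $b'=a+v$. Then $\|b'_i\|\le6M$ and $\|G\|\le6A$. Since $\sigma_+/n\le A/\sqrt n$,
$$\|D\|\vee\Big\|\frac1n\sum_ib'_ib_i'^*-I\Big\|\le\frac1n\sum_i\|v_i\|(2\|a_i\|+\|v_i\|)\le\frac{36MA}{\sqrt n}.$$
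Similarly, $\|\Gamma(b')-\Gamma_0\|\le CM^2A/\sqrt n$. For small $c$ we therefore have $b'\in\mathcal D_{7M}$, and Lemma 2 gives
$$\ell(b')=\tfrac12G^\top V^{-1}G+\frac{\Gamma(b')[V^{-1}G,V^{-1}G,V^{-1}G]}{3\sqrt n}+O(M^2A^4/n).$$
In the first term, replace $V^{-1}$ by $I-D$. In the second, replace $V^{-1}G$ by $G$ and $\Gamma(b')$ by $\Gamma_0$. Each replacement changes the value by $O(M^2A^4/n)$. Hence $\rho$ is holomorphic near $6\mathcal V$, and
$$|\rho|\le CM^2A^4/n=C\eta A^2\quad\text{on }6\mathcal V.$$
By Lemma 3, $\mathbb E\hat\rho=\rho(u)$ and $|\hat\rho|\le C\eta A^2$.

**Step 2. The polynomial part.** The variables $\hat G_1,\hat G_2,\hat G_3,\hat D$ are independent, with means $G,G,G,D$ evaluated at $v=u$. Thus $\mathbb E\hat P=P(u)$. Also
$$\|\hat G_j\|\le A,\qquad\|\hat D\|\le2MA/\sqrt n\le2c,\qquad\|\Gamma_0\|\le M.$$
So $|\hat P|\le A^2$ when $c\le1/4$.

Since $\eta\le c^2<1$, the two steps give $\mathbb EY=\ell(b)$ and $|Y|\le CA^2$. The expected number of queries is at most $5+\eta n=5+M^2A^2$. The expected operation count is at most $C(p^3+\eta np^2)$.

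**Step 3. The likelihood.** We may assume $R\ge2$, so every factor of $\hat L$ is positive. The Poisson generating function gives
$$\mathbb E\hat L=e^{-\mathbb EY},\qquad\mathbb E\hat L^2=\exp\big(-2\mathbb EY+\mathbb EY^2/R^2\big)\le e^{1-2\ell(b)}.$$
The expected number of copies of $Y$ is $R^2=C^2A^4$. This proves Theorem 1.

For Corollary 1(1), a nonnegative unbiased likelihood estimator makes $\pi_n$ the $\theta$-marginal of the pseudo-marginal target (Andrieu and Roberts, 2009).

For part 2, the odds of accepting $\theta'$ from $\theta$ are $\exp\{x-\ell(\theta')+\ell(\theta)\}$, where $x$ is the known log ratio of prior and proposal densities. If $MA>c\sqrt n$, evaluate both likelihoods on the full data. Otherwise apply Lemma 1(1) to $Y(\theta')-Y(\theta)$. ∎

### A.3 Proof of Proposition 1

In data set 0, half of the observations equal $-1$ and half equal $1$, so $\ell(\theta)=0$. Form a second data set by moving a uniformly random set $E$ of $s=\lceil2\sqrt n\rceil$ positive observations to $\theta/2$. The reference values do not change, while (1) gives $\ell(\theta)\ge2s^2/n\ge8$.

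On data set 0, the Paley–Zygmund inequality gives $\mathbb P(\hat L>1/2)\ge1/(4e)$. On the second data set, Markov's inequality gives $\mathbb P(\hat L>1/2)\le2e^{-8}$. The difference exceeds $0.09$.

Couple the two runs with the same random numbers. They agree until an index in $E$ is read. If $N_0$ is the number of reads on data set 0, this happens with probability at most $(2s/n)\,\mathbb EN_0\le6\,\mathbb EN_0/\sqrt n$. Hence $\mathbb EN_0\ge0.015\sqrt n$. ∎

### A.4 Proof of Theorem 2

Apply Lemma 5 with $\gamma=0$. Preprocessing takes $O(d+\log n)$ passes, each of cost $\lesssim n$.

By Lemma 5(2), $\alpha\le1/2$ everywhere. By Lemma 5(2) and (3),
$$\int F=4Z_0+2e^{-4\tau}\le5Z_0,\qquad\int_{\Theta_\tau}\pi e^{-\ell}\ge\tfrac12Z_0(1-e^{-\tau})\ge0.45Z_0.\tag{5}$$
So a proposal is accepted with probability at least $1/12$, and the prior has mixture weight at most $e^{-3\tau}$.

On $\Theta_\tau$, Lemma 5(1) gives $M\lesssim1$ and $A\lesssim t(\theta)\le n^{1/20}$. Thus $MA\le c\sqrt n$. By Theorem 1 and Lemma 1(2), the acceptance decision is exact and has expected cost $\lesssim t(\theta)^6$. All other decisions are exact as well. Rejection sampling therefore returns independent draws from $\pi_n$.

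The expected cost of one proposal is
$$\lesssim\mathbb E_\varphi t^6+e^{-3\tau}\tau^6+n(e^{-\tau}+e^{-3\tau})\lesssim1.$$
At most 12 proposals are needed on average, which proves the theorem.

For Remark 4, let $f=F/\int F$. The density of an accepted Barker move from $\theta$ to $\theta'$ is
$$\frac{f(\theta')\alpha(\theta')}{\alpha(\theta)+\alpha(\theta')}\ge f(\theta')\alpha(\theta')\ge\frac{\pi_n(\theta')}{12}.$$
Doeblin's bound gives the stated rate. ∎

### A.5 Proof of Theorem 3

Preprocessing uses $\bar g$ at $O(d+\log n)$ points. At each point, average $\lceil\kappa^C\log n\rceil$ fresh simulations per observation. By Hoeffding's inequality and a union bound, all errors are at most $n^{-1/2}$ with probability at least $1-e^{-\kappa}$. On this event Lemma 5 applies with $\gamma=0$.

Property (O) holds for the simulated differences of Section 3.1. Run Step 3 of Algorithm 1, rejecting every proposal outside $\Theta_\tau$. The argument of Appendix A.4 gives the cost and the output law. By (5) and Lemma 5,
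$$\pi_n(\Theta_\tau^c)\le\frac{e^{-4\tau}}{0.45Z_0}\le e^{-\tau}.\tag{6}$$
∎

### A.6 Proof of Theorem 4

**Upper bound.** Take $\tau=\kappa^{C_2+1}$, $\gamma=\kappa^{-C_3}$ and $\varepsilon=e^{-1/\gamma}$. Let $\hat g_i(\theta)$ average $\lceil\kappa^{C_4}\rceil$ fresh simulations. Since $n\le e^\kappa$, Hoeffding's inequality shows that, at each fixed $\theta$, with probability at least $1-\varepsilon$,
$$\max_i\|\hat g_i(\theta)-g(X_i,\theta)\|\le\gamma,\qquad\Big\|\sum_i\{\hat g_i(\theta)-g(X_i,\theta)\}\Big\|\le\gamma\sqrt n.\tag{7}$$
Use these averages throughout preprocessing, and omit the envelope tables. The hypotheses of Lemma 5 then hold with probability at least $1-e^{-\kappa}$. Condition on this event.

Fix $\theta\in\Theta_\tau$. Put $U_i=S\hat g_i(\theta)-a_i$ and $u=\mathbb EU$, so that $\ell(a+u)=\ell(\theta)$. Define the set of complex arrays
$$\mathcal V=\Big\{v:\ \max_i\|v_i\|\le\kappa^{C'},\ \ \frac1n\sum_i\|v_i\|\le\kappa^{C'}\gamma,\ \ \Big\|\sum_iv_i\Big\|\le\kappa^{C'}\tau\sqrt n\Big\}.$$
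We have $\tau/\sqrt n\le\gamma$. By Lemma 5(1), we can therefore choose $C'$, independently of $C_3$, so that

- $u\in\mathcal V$;
- $\|U_i\|\le\kappa^{C'}$ always;
- $U\in\mathcal V$ whenever (7) holds.

For $v\in6\mathcal V$, the entries of $a+v$ have norm $\lesssim1$. Both second-moment matrices differ from $I$ by $\lesssim\gamma$, and $\|m(a+v)\|\lesssim\tau/\sqrt n$. For large $C_3$, Lemma 2 shows that $f(v)=\ell(a+v)$ is holomorphic near $6\mathcal V$, with $|f|\lesssim\tau^2$ there.

Let $\tilde U=U\mathbf 1\{U\in\mathcal V\}$ and $\tilde u=\mathbb E\tilde U$. Lemma 3 gives an estimator with mean $\tilde\ell(\theta):=f(\tilde u)$. It is bounded by $\kappa^C$ and has expected cost at most $\kappa^Cn$.

Next, $\|\tilde u_i-u_i\|\le\kappa^{C'}\varepsilon$ for every $i$. Hence $\tilde u-u\in\varepsilon'\mathcal V$, where $\varepsilon'=\varepsilon\max(1/\gamma,\sqrt n)$. Apply the Schwarz lemma on the unit disc to $z\mapsto f\big(u+z(\tilde u-u)/\varepsilon'\big)-f(u)$. This gives
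$$|\tilde\ell(\theta)-\ell(\theta)|\le\kappa^C\tau^2\varepsilon'\le e^{-2\kappa}.$$

Run Step 3 with this estimator, rejecting outside $\Theta_\tau$. The acceptance probabilities are at most $2/3$, so Lemma 1(2) applies. By (5), the overall acceptance rate is bounded below by an absolute constant. The output density is proportional to $\pi e^{-\tilde\ell}\mathbf 1_{\Theta_\tau}$. By (6), its total variation distance from $\pi_n$ is at most
$$\exp(2e^{-2\kappa})-1+e^{-\tau}\le e^{-\kappa}.$$

**Lower bound.** Here $g(x,\theta)=\theta-x-\nu$. The likelihood depends only on $\theta-\nu$ and vanishes unless $|\theta-\nu|\le1$. Thus changing $\nu$ translates the posterior exactly.

Put $y=\theta-\nu-\bar X$. Inequality (1) gives $\ell\ge ny^2/8$. Lemma 2, applied after dividing by the sample standard deviation, gives $\ell\le C$ for $|y|\le n^{-1/2}$. Hence the posterior variance is at most $C''/n$ for an absolute constant $C''$.

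Compare $\nu=0$ with $\nu=\delta:=\sqrt{40C''/(nT)}$, which is at most $1/2$ for large $n$. By Chebyshev's inequality, the mean of $T$ exact draws distinguishes the two cases with each error probability at most $1/10$. The algorithm's output laws in the two cases are therefore at total variation distance at least $3/5$.

One query reveals one value of $Z$, and contributes Kullback–Leibler divergence $-\frac12\log(1-\delta^2)\le\delta^2$. Let $N_0$ be the number of queries under $\nu=0$. The chain rule and Pinsker's inequality give $\delta^2\,\mathbb EN_0\ge2(3/5)^2$, so $\mathbb EN_0\ge cnT$. ∎

## B Proof of Technical Details

### B.1 Proof of Lemma 1

Let $k=\lceil R\rceil$, and run a walk on the integers from 0. In each round, propose an up step rather than a down step with odds $e^{x/k}$.

- Carry out a proposed down step with probability $e^{-R/k}$.
- For a proposed up step, draw a $\mathrm{Poisson}(2R/k)$ number of copies $Y_j$. Mark each independently with probability $(R+Y_j)/(2R)$, and step up if none is marked. This has probability $e^{-(R+\mu)/k}$.

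A round moves the walk with probability at least $e^{-2}$ and uses at most two copies on average. Given a move, the odds of going up are $e^{(x-\mu)/k}$. By the gambler's ruin formula, the odds of reaching $k$ before $-k$ are $e^{x-\mu}=\alpha$.

With $z=|x-\mu|/(2k)$, the expected number of moves is $k\tanh(kz)/\tanh z\le k^2$. At $z=0$ it equals $k^2$. This proves part 1.

For part 2, put $q=\alpha/(1+\alpha)\le2/5$. We use the following theorem of Huber (2016). For known $\Lambda>1$ and $\epsilon\in(0,1)$ with $\Lambda q\le1-\epsilon$, a $\Lambda q$-coin can be generated from at most $9.5\Lambda/\epsilon$ independent $q$-coins in expectation.

Take $\Lambda=2$ and $\epsilon=1/5$. Draw $j\ge1$ with probability $2^{-j}$, and return success if $j$ independent $2q$-coins all succeed. The success probability is $\sum_{j\ge1}q^j=\alpha$. ∎

### B.2 Proof of Lemma 2

Let $\psi(z)=1/(1+z)$ for EL and $\psi(z)=e^{-z}$ for ETEL. In both cases
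$$\psi(z)=1-z+k_2z^2+k_3z^3+O(|z|^4).$$
Put $z_i=\lambda^\top b_i$, and consider the equation
$$\frac1n\sum_ib_i\psi(z_i)=0.\tag{8}$$
On $\mathcal D_M$ we have $n^{-1}\sum_i|x^\top b_i|\,|x'^\top b_i|\le2\|x\|\|x'\|$ for all $x,x'$. In particular, $\|\Gamma\|\le2M$ and $n^{-1}\sum_i|z_i|^j\le2M^{j-2}\|\lambda\|^j$ for $j\ge2$.

**Step 1. Solving the equation.** Define $\Phi(\lambda)=\lambda+V^{-1}n^{-1}\sum_ib_i\psi(z_i)$ on the ball $\|\lambda\|\le2c_1/M$. Its derivative is
$$V^{-1}\frac1n\sum_ib_ib_i^\top\{1+\psi'(z_i)\},$$
which has norm at most $Cc_1\le1/4$ for small $c_1$. Also $\|\Phi(0)\|=\|y\|\le\frac43\|m\|$. So $\Phi$ is a contraction of the ball into itself, and its fixed point satisfies $\|\lambda\|\le2\|m\|$.

The fixed point is holomorphic in $b$, being a uniform limit of holomorphic iterates. For real $b$, the positive weights $w_i\propto\psi(z_i)$ satisfy the constraints and the optimality conditions of the strictly convex problem in Section 2. They are therefore the EL or ETEL weights. The required extension is
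$$\frac\ell n=\log\Big(\frac1n\sum_i\psi(z_i)\Big)-\frac1n\sum_i\log\psi(z_i),\tag{9}$$
with principal logarithms.

**Step 2. Expansion.** Let $\epsilon=\|m\|$ and $s_j=n^{-1}\sum_iz_i^j$. Then $s_1,s_2=O(\epsilon^2)$ and $s_3=O(M\epsilon^3)$. We have
$$\log\psi(z)=-z+(k_2-\tfrac12)z^2+(k_3+k_2-\tfrac13)z^3+O(|z|^4).$$
Substituting in (9) yields
$$\ell/n=\tfrac12s_2-(k_2-\tfrac13)s_3+O(M^2\epsilon^4).$$

Equation (8) reads $m-V\lambda+k_2\Gamma[\lambda,\lambda,\cdot]=O(M^2\epsilon^3)$. It follows that
$$\lambda=y+k_2V^{-1}\Gamma[y,y,\cdot]+O(M^2\epsilon^3).$$
Consequently, up to $O(M^2\epsilon^4)$,
$$s_2=\lambda^\top V\lambda=m^\top y+2k_2\Gamma[y,y,y],\qquad s_3=\Gamma[y,y,y].$$
On substitution the terms in $k_2$ cancel, which gives the claim. ∎

### B.3 Proof of Lemma 3

The argument of $f$ in (3) lies in $6\mathcal V$. Since $k^k/k!\le e^k$, we get $|\hat f|\le2(e/3)^KB\le2B$.

Condition on $K=k\ge1$ and on the arrays $U^j$. Apply Cauchy's formula to $(z_1,\dots,z_k)\mapsto f(\sum_jz_jU^j)$ on the polydisc of radius $6/k$. It gives
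$$\mathbb E_\zeta\Big[f\Big(\frac6k\sum_j\zeta_jU^j\Big)\prod_j\bar\zeta_j\Big]=\Big(\frac6k\Big)^kf^{(k)}(0)[U^1,\dots,U^k].$$
By multilinearity and independence,
$$\mathbb E\hat f=\sum_{k\ge0}\frac{f^{(k)}(0)[u,\dots,u]}{k!}.$$
This equals $f(u)$, because $z\mapsto f(zu)$ is holomorphic for $|z|<6$. ∎

### B.4 Proof of Lemma 4

Part 1 follows from Hoeffding's inequality, applied to each coordinate with failure probability $e^{-C\kappa}$.

Set $x=C\kappa\log n$. By Bernstein's inequality, an average of $n$ i.i.d. variables in $[0,2\kappa]$ with mean $\mu$ is at most $2\mu+C\kappa x/n$, with probability at least $1-e^{-x}$. Apply this to $\Omega(X_i,\theta^*,r)$ at the dyadic radii between $n^{-1/2}$ and 2. Monotonicity in $r$ and the bound $\Omega\le2\kappa$ then give part 3.

For part 2, take a $1/n$-net of $\Theta$ with at most $(1+2\kappa n)^d$ points. At a net point $\theta'$, with $s'=\|\theta'-\theta^*\|$, Assumption 2 gives
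$$\mathbb E\|g(X,\theta')-g(X,\theta^*)\|^2\le2\kappa^2s'.$$
Bernstein's inequality and a union bound prove part 2 at all net points. They also give $n^{-1}\sum_i\omega(X_i,\theta',1/n)\lesssim\log n/n$ at all net points.

Thus, within distance $1/n$ of a net point, $\bar g$ changes by $\lesssim\log n/n$ and $\mathcal G$ changes by at most $\kappa/n$. This extends the bound to all of $\Theta$. ∎

### B.5 Proof of Lemma 5

**Step 1. The reference point.** The assumptions imply that all singular values of $H$ lie in $[1/\kappa,\kappa]$. Suppose $n^{-1/3}\le\delta\le1/(2\kappa)$ and $\|\theta-\theta^*\|\le\delta$. Lemma 4(2) and Assumption 1(2) give, including the permitted errors,
$$\|\hat H(\theta,\delta)-H\|\lesssim\delta+\sqrt{\frac{\log n}{n\delta}}+\frac1{\delta\sqrt n}\lesssim\delta+n^{-1/6}.\tag{10}$$
For large $C_1$ and $C_0$, it follows that $\|\hat H_0-H\|\le1/(10\kappa)$ and $\|\hat H_0^+\|\le2\kappa$.

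Write $s_j=\|\theta^j-\theta^*\|$. Using the computed value of $\bar g$,
$$\theta^{j+1}-\theta^*=\hat H_0^+\Big[(\hat H_0-H)(\theta^j-\theta^*)-\{\bar g(\theta^j)-H(\theta^j-\theta^*)\}\Big].$$
As long as $s_j\le\kappa^{-C_1}$, Lemma 4 and the arithmetic–geometric mean inequality give
$$s_{j+1}\le\frac{s_j}5+\kappa^C\Big(s_j^2+\sqrt{\frac{s_j\log n}n}+\frac1{\sqrt n}\Big)\le\frac{s_j}2+\frac{\kappa^{C'}}{\sqrt n},$$
where $C'$ does not depend on $C_0$ or $C_1$. The iterates therefore stay in this ball, and $\|\theta^\dagger-\theta^*\|\lesssim n^{-1/2}$. By (10), $\|\hat H(\theta^\dagger,n^{-1/3})-H\|\lesssim n^{-1/6}$.

**Step 2. Part 1.** We have $\omega(x,\theta^\dagger,r)\le\Omega(x,\theta^*,r\vee\|\theta^\dagger-\theta^*\|)$, so Lemma 4(3) gives the envelope bound. By Lemma 4(1) and (3), the reference second-moment matrix differs from $\Delta$ by $\lesssim\gamma+n^{-1/2}$. Hence $\|S\|+\|S^{-1}\|\lesssim1$. The same two statements give $\|G_0\|\lesssim1$.

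**Step 3. Part 2.** Since $\tau/\sqrt n\le n^{-9/20}$, we have $\Theta_\tau\subset B(\theta^*,1/\kappa)$. For $\theta\in\Theta_\tau$, put $b_i=Sg(X_i,\theta)$ and $G=\sqrt n\,m(b)$. Part 1 gives
$$\|b_i\|\lesssim1,\qquad\|G\|\lesssim t,\qquad\|V(b)-I\|\lesssim\gamma+t/\sqrt n.$$
By Lemma 2, $|\ell(\theta)-\frac12\|G\|^2|\lesssim t^2(\gamma+t/\sqrt n)$.

Apply Lemma 4(2) and Assumption 1(2) at both $\theta$ and $\theta^\dagger$. Together with Step 1, they give
$$\|G-G_0-\sqrt nJ(\theta-\theta^\dagger)\|\lesssim\gamma+\frac{t^2}{\sqrt n}+\frac{\sqrt{t\log n}}{n^{1/4}}+\frac t{n^{1/6}}\lesssim\gamma+\frac t{n^{1/6}}.$$
Therefore
$$|\ell-Q|+\Big|\log\frac{\pi(\theta)}{\pi(\theta^\dagger)}\Big|\lesssim\tau^2(\gamma+n^{-1/6})\le\kappa^{-C_2}+n^{-1/15}.$$
For large $C_2$ and $C_0$, the left side is at most $\log2$.

For $\theta\in\Theta\setminus\Theta_\tau$, we have $s=\|\theta-\theta^*\|\ge\tau/(2\sqrt n)$. Identification and Lemma 4 give
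$$\|\bar g(\theta)\|\ge\frac s{2\kappa}-\frac{\kappa^C}{\sqrt n}\ge\frac s{4\kappa}.$$
By (1), $\ell(\theta)\ge\tau^2/(128\kappa^4)\ge4\tau$.

**Step 4. Part 3.** The singular values of $J$ lie in $[\kappa^{-C},\kappa^C]$. Under $\varphi$, the vector $\sqrt n(\theta-\theta^\dagger)$ is therefore Gaussian, with mean and covariance of norm $\lesssim1$. This gives $\mathbb E_\varphi t^6\lesssim1$ and
$$\varphi(\Theta_\tau^c)\le2d\,e^{-\tau^2/\kappa^C}\le e^{-\tau}.$$
Finally, $\min Q\le\frac12\|G_0\|^2$. Evaluating the Gaussian integral gives
$$Z_0\ge\pi(\theta^\dagger)\,e^{-\|G_0\|^2/2}\,(n\|J\|^2)^{-d/2}\ge e^{-\kappa^C\log n}\ge e^{-\tau}.$$
∎
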